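# Soundness of Forall-Exists Filtering, One Run at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refinement and possibilistic noninterference are $\forall\exists$ properties: every run of one program must be matched by some run of another. Nagasamudram, Banerjee, Kanjamala and Naumann reduce such properties to partial correctness of a product program, instrumented by their filter-adequacy transformation. Their soundness proof passes through a relational program logic, a weakest-precondition calculus for products, and a theory of framing for instrumented code. This paper proves the same theorem directly from the evaluation rules, using none of the three. We show that if the instrumented product cannot fail, then each run of the left program extends to a run of the product, which yields the matching run of the right program. One hypothesis of the theorem turns out to be unnecessary.

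## 1 Introduction

Comparing two nondeterministic programs often calls for an existential quantifier. For commands $c,c'$, the judgment $c\mid c':\mathcal R\overset{\exists}{\leadsto}\mathcal S$ says that from $\mathcal R$-related stores $c$ cannot fail, and each terminating run of $c$ is matched by a run of $c'$ that ends in an $\mathcal S$-related store. Most verification tools, however, prove statements about all runs of a single program.

Nagasamudram, Banerjee, Kanjamala and Naumann [1] bridge this gap with product programs called *bicoms*. A bicom interleaves $c$ with $c'$, and uses assumptions, called filters, to discard unhelpful choices of $c'$. Their transformation $\mathsf{chk}$ inserts assertions that each filter is satisfiable and that iterations taken by $c'$ alone decrease a variant. Their main theorem says that partial correctness of the transformed bicom implies the $\forall\exists$ judgment.

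To our knowledge the proof in [1] is the only one in the literature. It is an induction that applies the rules of a $\forall\exists$ logic, with weakest preconditions as intermediate assertions. It rests on three developments:

1. soundness of the logic, notably its rule for conditionally aligned loops;
2. weakest-precondition equations for bicoms, including a fixpoint equation for loops;
3. framing and substitution lemmas, which show that the transformed code and its weakest preconditions are insensitive to the initial values of the variables added by $\mathsf{chk}$.

The authors single out the loop rule in (1) and the framing result in (3) as hard parts of their work. This paper gives a proof that needs none of (1)–(3). It has two ingredients.

**A statement about one run.** The induction hypothesis concerns one pair of initial stores and one run of the left command. It mentions no precondition or postcondition, so there are no intermediate assertions or loop invariants to construct. The specification is used once, at the end.

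**An erasure function.** The transformed bicom and the right command are connected by a fixed function on stores that resets the added variables. We never compare runs of the transformed bicom from two different stores, which is the comparison that requires (3).

The proof uses no outside result. The few elementary facts it shares with [1] are proved here, in Lemmas 4.1 and 5.1. Apart from those two lemmas, Sections 3 to 5.1 recall definitions from [1]. The argument itself is in Sections 5.2 to 5.4.

## 2 Overview

*How a product can lose a run.* Consider this reduced form of an example from [1, 9]. The left command is $\mathsf{hav}\ x$, which sets $x$ arbitrarily. The right command is

$$y:=0;\ \mathsf{hav}\ b;\ \mathsf{while}\ b\ \mathsf{do}\ (y:=y+1;\ \mathsf{hav}\ b).$$

We want a right run ending with $y=|x|$, where $x$ is read on the left and $y,b$ on the right. A suitable bicom, with the filter $\mathcal F$ taken to be $b=(y<|x|)$, is

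$$\begin{array}{l}
\langle \mathsf{hav}\ x\mid y:=0\rangle;\ \mathsf{havf}\ b\ \mathcal F;\\
\mathsf{while}\ \mathrm{ff}\mid b\ \ \mathsf{algn}\ \mathrm{ff}\mid\mathrm{tt}\ \ \mathsf{vnt}\ |x|-y\ \ \mathsf{do}\ (\langle\mathsf{skip}\mid y:=y+1\rangle;\ \mathsf{havf}\ b\ \mathcal F).
\end{array}$$

Here $\mathsf{havf}\ b\ \mathcal F$ chooses $b$ subject to $\mathcal F$, and the loop iterates on the right only.

Every terminating run of this bicom establishes $y=|x|$. That alone proves little, since it remains true, vacuously, for two bad filters. If $\mathcal F$ is false, the bicom blocks. If $\mathcal F$ is $b=\mathrm{tt}$, it diverges on the right. The assertions inserted by $\mathsf{chk}$ turn both defects into failures. Our proof shows that a product has no other way to lose a left run without failing.

*Following a left run through a loop.* In general a loop mixes left-only, right-only and joint iterations. Fix a finite left run and let the product follow it. A left-only or joint iteration uses up one of the $n$ remaining left iterations. A right-only iteration keeps $n$ and decreases the variant $E$. So the pair $(n,|E|)$ decreases lexicographically.

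*Summary.* A verified product cannot fail. Therefore it can follow any given left run to the end. The resulting run satisfies the postcondition, and its right half, with the added variables reset, is the required witness.

## 3 Programs and specifications

### 3.1 Commands

There are infinitely many integer variables and infinitely many boolean variables. A **store** maps each variable to a value of its type. An expression is a function from stores to integers or to booleans, and an assertion is a set of stores. Commands, assumed to be well typed, are

$$c::=\mathsf{skip}\ \mid\ x:=e\ \mid\ \mathsf{hav}\ x\ \mid\ \mathsf{assert}\ p\ \mid\ c;c\ \mid\ \mathsf{if}\ e\ \mathsf{then}\ c\ \mathsf{else}\ c\ \mid\ \mathsf{while}\ e\ \mathsf{vnt}\ a\ \mathsf{do}\ c.$$

The integer expression $a$ is the **variant**. It does not affect execution, and we omit it when it is irrelevant.

An **outcome** $\phi$ is a store or $\mathsf{fail}$. The relation $c/s\Downarrow\phi$, read "$c$ yields $\phi$ from $s$", is defined inductively.

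- $\mathsf{skip}$ yields $s$, and $x:=e$ yields $s[x\mapsto e(s)]$.
- $\mathsf{hav}\ x$ yields $s[x\mapsto k]$ for every value $k$ of the type of $x$.
- $\mathsf{assert}\ p$ yields $s$ if $s\in p$, and fails otherwise.
- $c_1;c_2$ fails if $c_1$ does. It yields $\phi$ if $c_1$ yields a store $t$ and $c_2/t\Downarrow\phi$.
- A conditional has the outcomes of the selected branch.
- $w=\mathsf{while}\ e\ \mathsf{do}\ c$ yields $s$ if $e$ is false at $s$. Otherwise it has the outcomes of $c;w$.

A **run** is a derivation of $c/s\Downarrow\phi$, so runs are finite. Write $c\equiv d$ if $c$ and $d$ have the same outcomes from every store. This is a congruence, since the rules refer to subcommands only through their outcomes.

### 3.2 Relations and the $\forall\exists$ judgment

A **relation** is a set of pairs of stores. A **two-state expression** is a function from pairs of stores to $\mathbb Z$.

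We write $\models c\mid c':\mathcal R\overset{\exists}{\leadsto}\mathcal S$ if, whenever $(s,r)\in\mathcal R$ and $c/s\Downarrow\phi$, the outcome $\phi$ is a store and there is a store $t'$ with $c'/r\Downarrow t'$ and $(\phi,t')\in\mathcal S$. In particular, $c$ cannot fail from $s$.

## 4 Bicoms

### 4.1 Syntax and projections

With $\mathcal P,\mathcal P'$ ranging over relations and $E$ over two-state expressions, bicoms are

$$\begin{aligned}
B::={}&\langle c\mid c'\rangle\ \ \big|\ \ \mathsf{assert}\ \mathcal P\ \ \big|\ \ \mathsf{havf}\ x\ \mathcal P\ \ \big|\ \ B;B\ \ \big|\ \ \mathsf{if}\ e\mid e'\ B\ B\ B\ B\\
&\big|\ \ \mathsf{while}\ e\mid e'\ \mathsf{algn}\ \mathcal P\mid\mathcal P'\ \mathsf{vnt}\ E\ \mathsf{do}\ B.
\end{aligned}$$

The **size** of a bicom is its number of bicom constructors. An embed $\langle c\mid c'\rangle$ counts as one. The left and right **projections** are the following commands.

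$$\begin{array}{l|l|l}
B&\overleftarrow B&\overrightarrow B\\\hline
\langle c\mid c'\rangle&c&c'\\
\mathsf{assert}\ \mathcal P&\mathsf{skip}&\mathsf{skip}\\
\mathsf{havf}\ x\ \mathcal P&\mathsf{skip}&\mathsf{hav}\ x\\
B_1;B_2&\overleftarrow{B_1};\overleftarrow{B_2}&\overrightarrow{B_1};\overrightarrow{B_2}\\
\mathsf{if}\ e\mid e'\ B_1\,B_2\,B_3\,B_4&\mathsf{if}\ e\ \mathsf{then}\ \overleftarrow{B_1}\ \mathsf{else}\ \overleftarrow{B_3}&\mathsf{if}\ e'\ \mathsf{then}\ \overrightarrow{B_1}\ \mathsf{else}\ \overrightarrow{B_2}\\
\mathsf{while}\ e\mid e'\ \cdots\ \mathsf{do}\ B_1&\mathsf{while}\ e\ \mathsf{do}\ \overleftarrow{B_1}&\mathsf{while}\ e'\ \mathsf{do}\ \overrightarrow{B_1}
\end{array}$$

A bicom is **well-formed** if each four-way conditional in it satisfies

$$\overleftarrow{B_1}\equiv\overleftarrow{B_2},\qquad \overleftarrow{B_3}\equiv\overleftarrow{B_4},\qquad \overrightarrow{B_1}\equiv\overrightarrow{B_3},\qquad \overrightarrow{B_2}\equiv\overrightarrow{B_4}.$$

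In [1] these equivalences must be derivable, by congruence, from the unit laws for $\mathsf{skip}$ and the laws for $\mathsf{if}\ \mathrm{tt}$ and $\mathsf{while}\ \mathrm{ff}$. Those laws hold for $\equiv$, so every bicom that is well-formed there is well-formed here.

The **bi-left projection** is $B^{\triangleleft}=\langle\overleftarrow B\mid\mathsf{skip}\rangle$. The **bi-right projection** $B^{\triangleright}$ is obtained by replacing, throughout $B$,

- the left command of each embed by $\mathsf{skip}$,
- the left test of each four-way conditional by $\mathrm{tt}$, and
- the left test $e$ and left alignment condition $\mathcal P$ of each bicom loop by $\mathrm{ff}$.

Everything else is kept, including relational assertions, filters and variants.

### 4.2 Semantics and correctness

A bicom runs from a pair $(s,u)$ and yields a pair of stores or $\mathsf{fail}$. The test $e$ is evaluated at $s$, and $e'$ at $u$. Evaluation is again defined inductively.

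- $\langle c\mid c'\rangle$ runs $c$ from $s$, failing if $c$ fails. If $c$ yields a store $t$, it runs $c'$ from $u$. It then fails if $c'$ fails, and yields $(t,v)$ if $c'$ yields a store $v$.
- $\mathsf{assert}\ \mathcal P$ yields $(s,u)$ if $(s,u)\in\mathcal P$, and fails otherwise.
- $\mathsf{havf}\ x\ \mathcal P$ yields each pair $(s,u[x\mapsto k])$ that lies in $\mathcal P$.
- Sequencing is as for commands.
- A conditional has the outcomes of $B_1,B_2,B_3$ or $B_4$ according as $(e,e')$ is $(\mathrm{tt},\mathrm{tt})$, $(\mathrm{tt},\mathrm{ff})$, $(\mathrm{ff},\mathrm{tt})$ or $(\mathrm{ff},\mathrm{ff})$.
- $W=\mathsf{while}\ e\mid e'\ \mathsf{algn}\ \mathcal P\mid\mathcal P'\ \mathsf{vnt}\ E\ \mathsf{do}\ B$ follows the first applicable line below.

$$\begin{array}{lll}
\text{exit}&\neg e\land\neg e'&\text{yields }(s,u)\\
\text{left-only}&e\land\mathcal P&\text{has the outcomes of }B^{\triangleleft};W\\
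\text{right-only}&e'\land\mathcal P'&\text{has the outcomes of }B^{\triangleright};W\\
\text{joint}&e\land e'&\text{has the outcomes of }B;W\\
\text{misaligned}&\text{otherwise}&\text{fails}
\end{array}$$

A command or bicom is **safe** at a store, or pair, if it cannot fail from there. We use one consequence of the sequencing rule throughout: *if $X;Y$ is safe at some point, then so is $X$, and $Y$ is safe at every outcome of $X$ from that point.*

We write $\models B:\mathcal R\leadsto\mathcal S$ if $B$ is safe at every pair in $\mathcal R$ and all its outcomes from such pairs lie in $\mathcal S$.

### 4.3 Frames and modified variables

Fix a finite set $vs$ of variables. An expression, assertion, two-state expression or relation is **framed** if it depends only on the values that its one or two stores give to $vs$. A command or bicom is **framed** if all such objects in it are framed, variants included, and every variable it assigns or havocs (by $\mathsf{hav}$ or $\mathsf{havf}$) is in $vs$. These are the conditions written $vs\Vdash{-}$, $\mathsf{cFrame}$ and $\mathsf{bFrame}$ in [1].

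Let $\mathrm{mod}(c)$ be the set of variables assigned or havocked in $c$. Let $\mathrm{mod}(B)$ be the set of variables written on the right of $B$: those of its $\mathsf{havf}$ statements, together with $\mathrm{mod}(c')$ for each embed $\langle c\mid c'\rangle$.

**Lemma 4.1.**

(a) $\overleftarrow{B^{\triangleright}}\equiv\mathsf{skip}$ and $\overrightarrow{B^{\triangleright}}\equiv\overrightarrow B$.

(b) $B^{\triangleright}$ has the same size and the same $\mathrm{mod}$ as $B$. If $B$ is framed and well-formed, so is $B^{\triangleright}$.

(c) A run of $c$ changes no variable outside $\mathrm{mod}(c)$. A run of $B$ changes no right variable outside $\mathrm{mod}(B)$.

*Proof.* (a) The command $\overleftarrow{B^{\triangleright}}$ is built from $\mathsf{skip}$ by sequencing, conditionals and loops with test $\mathrm{ff}$. The right projection discards everything that $\triangleright$ replaces.

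(b) The replacements keep all bicom constructors and right-side writes, and introduce only $\mathsf{skip}$ and constants. Well-formedness follows by applying (a) to the branches of each conditional.

(c) Use induction on the run. For a bicom loop with body $B_1$, note that $\mathrm{mod}(B_1^{\triangleleft})=\emptyset$ and $\mathrm{mod}(B_1^{\triangleright})=\mathrm{mod}(B_1)$. ∎

## 5 The filter-adequacy transformation

### 5.1 Checks

The transformation chooses fresh variables to hold snapshots. We allow any choice that meets the freshness conditions, and call any result a *check*.

A **check of a command** is formed recursively. Primitive commands are unchanged. In a sequence or conditional, each part is replaced by a check of it. In $\mathsf{while}\ e\ \mathsf{vnt}\ a\ \mathsf{do}\ c_1$, the body is replaced by

$$x:=a;\ d_1;\ \mathsf{assert}\ (0\le a<x),$$

where $d_1$ is a check of $c_1$ and $x\notin vs\cup\mathrm{mod}(d_1)$.

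A **check of a bicom** is formed as follows.

- $\langle c\mid c'\rangle$ becomes $\langle c\mid d'\rangle$, where $d'$ is a check of $c'$.
- $\mathsf{assert}\ \mathcal P$ is unchanged.
- $\mathsf{havf}\ x\ \mathcal P$ becomes $\mathsf{assert}\ (\exists x.\mathcal P);\ \mathsf{havf}\ x\ \mathcal P$. Here $\exists x.\mathcal P$ holds at $(s,u)$ if $(s,u[x\mapsto k])\in\mathcal P$ for some $k$.
- In a sequence or conditional, each part is replaced by a check of it.
- In $\mathsf{while}\ e\mid e'\ \mathsf{algn}\ \mathcal P\mid\mathcal P'\ \mathsf{vnt}\ E\ \mathsf{do}\ B_1$, the body is replaced by $G(C_1)$, where $C_1$ is a check of $B_1$ and
$$G(D)\ =\ \mathsf{havf}\ x_1\ (x_1=E);\ \ \mathsf{havf}\ x_2\ (x_2=(e'\land\mathcal P'));\ \ D;\ \ \mathsf{assert}\ (x_2\Rightarrow 0\le E<x_1).$$
The variables $x_1,x_2$ are distinct and lie outside $vs\cup\mathrm{mod}(C_1)$. They, and $e'$, are read in the right store.

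The terms $\mathsf{uchk}(c,vs)$ and $\mathsf{chk}(B,vs)$ of [1] are checks of $c$ and of $B$, respectively.

**Lemma 5.1.** If $C$ is a check of $B$, then $\overleftarrow C\equiv\overleftarrow B$, and $C^{\triangleright}$ is a check of $B^{\triangleright}$.

*Proof.* The command $\overleftarrow C$ is $\overleftarrow B$ with extra occurrences of $\mathsf{skip}$ in sequence.

The second claim is by induction on $B$. For an embed, $\langle\mathsf{skip}\mid d'\rangle$ is a check of $\langle\mathsf{skip}\mid c'\rangle$. For $\mathsf{assert}$ and $\mathsf{havf}$, both $B$ and $C$ are fixed by $\triangleright$. Sequences and conditionals follow part by part. For a loop, $\triangleright$ keeps the data $E,e',\mathcal P'$ used in $G$, and $G(C_1)^{\triangleright}=G(C_1^{\triangleright})$. The same $x_1,x_2$ are permitted because $\mathrm{mod}(C_1^{\triangleright})=\mathrm{mod}(C_1)$. ∎

### 5.2 Main result

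**Theorem 5.2.** Let $C$ be a check of $B$. Suppose that (i) $B$ is well-formed, (ii) $B$ is framed, (iii) $\mathcal S$ is framed, and (iv) $\models C:\mathcal R\leadsto\mathcal S$. Then

$$\models\overleftarrow B\mid\overrightarrow B:\mathcal R\overset{\exists}{\leadsto}\mathcal S.$$

The main theorem of [1, Section 5.2] is the case $C=\mathsf{chk}(B,vs)$, with the further hypothesis that $\mathcal R$ is framed.

Fix an arbitrary store $r$, which will be the initial right store. Define the **erasure** $\bar u$ of a store $u$ by

$$\bar u(x)=u(x)\ \text{ if }x\in vs,\qquad \bar u(x)=r(x)\ \text{ otherwise.}$$

Then $\bar r=r$, and two further facts are immediate.

**(E1)** A framed expression or assertion has the same value at $u$ and $\bar u$. A framed relation has the same value at $(s,u)$ and $(s,\bar u)$.

**(E2)** The erasure of $u[x\mapsto k]$ is $\bar u[x\mapsto k]$ if $x\in vs$, and is $\bar u$ otherwise.

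**Definition 5.3.** A bicom $C$ **covers** $c\mid c'$ if, whenever $C$ is safe at $(s,u)$ and $c/s\Downarrow\phi$, the outcome $\phi$ is a store and there is a store $v$ with

$$C/(s,u)\Downarrow(\phi,v)\qquad\text{and}\qquad c'/\bar u\Downarrow\bar v.$$

Covering depends on $c$ and $c'$ only up to $\equiv$. The following two lemmas, proved in Sections 5.3 and 5.4, hold for every choice of $r$.

**Lemma 5.4.** Let $d$ be a check of a framed command $c$. If $d$ is safe at $u$, then there is a store $v$ with $d/u\Downarrow v$ and $c/\bar u\Downarrow\bar v$.

**Lemma 5.5.** Every check $C$ of a framed, well-formed bicom $B$ covers $\overleftarrow B\mid\overrightarrow B$.

*Proof of Theorem 5.2.* Let $(s,r)\in\mathcal R$ and $\overleftarrow B/s\Downarrow\phi$, and define erasure using this $r$. By (iv), $C$ is safe at $(s,r)$. By Lemma 5.5 and $\bar r=r$, the outcome $\phi$ is a store, and there is $v$ with $C/(s,r)\Downarrow(\phi,v)$ and $\overrightarrow B/r\Downarrow\bar v$. Now $(\phi,v)\in\mathcal S$ by (iv), so $(\phi,\bar v)\in\mathcal S$ by (iii) and (E1). ∎

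### 5.3 Proof of Lemma 5.4

We use structural induction on $c$, for all $d$ and $u$.

**Case $c$ is primitive.** Here $d=c$. Every primitive command has an outcome from $u$, and by safety that outcome is a store $v$. By (E1) and (E2), $c/\bar u\Downarrow\bar v$: an assignment computes the same value, a havoc can choose the same value, and an assertion has the same truth value.

**Case $c$ is $c_1;c_2$.** Write $d=d_1;d_2$. Since $d_1$ is safe at $u$, induction gives $d_1/u\Downarrow u_1$ and $c_1/\bar u\Downarrow\bar u_1$. Then $d_2$ is safe at $u_1$. Apply induction there and compose the runs.

**Case $c$ is a conditional.** By (E1), $d$ at $u$ and $c$ at $\bar u$ select corresponding branches. Apply induction to that branch.

**Case $c$ is $\mathsf{while}\ e\ \mathsf{vnt}\ a\ \mathsf{do}\ c_1$.** The body of $d$ is $x:=a;\ d_1;\ \mathsf{assert}\ (0\le a<x)$. We use an inner induction on $|a(u)|$. By (E1), $e$ has the same value at $u$ and $\bar u$. If it is false, take $v=u$.

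Otherwise let $u_0=u[x\mapsto a(u)]$. Then $d_1$ is safe at $u_0$, and $\bar u_0=\bar u$ by (E2). The outer induction gives $u_1$ with

$$d_1/u_0\Downarrow u_1\qquad\text{and}\qquad c_1/\bar u\Downarrow\bar u_1.$$

By safety, the final assertion holds at $u_1$, and $d$ is safe at $u_1$. By Lemma 4.1(c) we have $u_1(x)=a(u)$, so the assertion says $0\le a(u_1)<a(u)$. The inner induction therefore gives $d/u_1\Downarrow v$ and $c/\bar u_1\Downarrow\bar v$. Prefix each of these runs with the iteration just constructed. ∎

### 5.4 Proof of Lemma 5.5

We use induction on the size of $B$. Suppose that $C$ is safe at $(s,u)$ and $\overleftarrow B/s\Downarrow\phi$.

**Case $B$ is $\langle c\mid c'\rangle$.** Here $C=\langle c\mid d'\rangle$. Since $c/s\Downarrow\phi$, safety of $C$ implies that $\phi$ is a store, and then that $d'$ is safe at $u$. Lemma 5.4 supplies $v$.

**Case $B$ is $\mathsf{assert}\ \mathcal P$.** Here $\phi=s$, and the assertion holds by safety. Take $v=u$.

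**Case $B$ is $\mathsf{havf}\ x\ \mathcal P$.** Again $\phi=s$. The inserted assertion holds by safety, so some $v=u[x\mapsto k]$ has $(s,v)\in\mathcal P$. Thus $C/(s,u)\Downarrow(s,v)$. Since $x\in vs$, (E2) gives $\mathsf{hav}\ x/\bar u\Downarrow\bar v$.

**Case $B$ is $B_1;B_2$.** Write $C=C_1;C_2$. The left run begins with a run of $\overleftarrow{B_1}$. Since $C_1$ is safe at $(s,u)$, induction shows that this run ends in a store $s_1$, and gives $u_1$ with

$$C_1/(s,u)\Downarrow(s_1,u_1)\qquad\text{and}\qquad\overrightarrow{B_1}/\bar u\Downarrow\bar u_1.$$

Then $C_2$ is safe at $(s_1,u_1)$, and the rest of the left run is $\overleftarrow{B_2}/s_1\Downarrow\phi$. Apply induction to $B_2$ and compose the runs.

**Case $B$ is a conditional.** Let the tests at $(s,u)$ select branch $i$, so that $C$ has the outcomes of $C_i$ there. By well-formedness, $\overleftarrow B$ has the outcomes of $\overleftarrow{B_i}$ from $s$. By well-formedness and (E1) for $e'$, the command $\overrightarrow B$ has the outcomes of $\overrightarrow{B_i}$ from $\bar u$. Apply induction to $B_i$.

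**Case $B$ is $\mathsf{while}\ e\mid e'\ \mathsf{algn}\ \mathcal P\mid\mathcal P'\ \mathsf{vnt}\ E\ \mathsf{do}\ B_1$.** The body of $C$ is $G(C_1)$. Put $c=\overleftarrow{B_1}$ and $c'=\overrightarrow{B_1}$, so that

$$\overleftarrow B=\mathsf{while}\ e\ \mathsf{do}\ c,\qquad \overrightarrow B=\mathsf{while}\ e'\ \mathsf{do}\ c'.$$

*The snapshots.* Let $D$ be $C_1$ or $C_1^{\triangleright}$, and run $G(D)$ from any pair $(t,w)$. The objects $E,e',\mathcal P'$ are framed, so they do not depend on $x_1,x_2$. Hence the two initial $\mathsf{havf}$ statements have exactly one outcome $(t,w_0)$, in which $x_1$ and $x_2$ hold the values of $E$ and $e'\land\mathcal P'$ at $(t,w)$. By (E2), $\bar w_0=\bar w$. This has two consequences.

**(A)** $G(D)$ covers whatever $D$ covers. Indeed, if $G(D)$ is safe at $(t,w)$, then $D$ is safe at $(t,w_0)$. Each outcome of $D$ from there passes the final assertion, so it is an outcome of $G(D)$ from $(t,w)$.

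**(B)** If $e'\land\mathcal P'$ holds at $(t,w)$ and $G(D)/(t,w)\Downarrow(t_1,w_1)$, then $0\le E(t_1,w_1)<E(t,w)$. This is what the final assertion says, since $D$ preserves $x_1,x_2$ by Lemma 4.1(b,c).

*One iteration.* Each of the three kinds of iteration executes a body $K$ that covers a pair $d\mid d'$:

$$\begin{array}{l|l|l|l}
&K&d&d'\\\hline
\text{left-only}&G(C_1)^{\triangleleft}&c&\mathsf{skip}\\
\text{right-only}&G(C_1)^{\triangleright}=G(C_1^{\triangleright})&\mathsf{skip}&c'\\
\text{joint}&G(C_1)&c&c'
\end{array}$$

In the first row, $K$ has the same outcomes as $\langle c\mid\mathsf{skip}\rangle$ by Lemma 5.1, so covering is immediate. For the second row, $C_1^{\triangleright}$ is a check of $B_1^{\triangleright}$ by Lemma 5.1, and $B_1^{\triangleright}$ is framed, well-formed and smaller than $B$ by Lemma 4.1(b). By induction and Lemma 4.1(a), $C_1^{\triangleright}$ covers $\mathsf{skip}\mid c'$, and (A) applies. The third row follows from induction for $B_1$ and (A).

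*The whole loop.* Let $n$ be the number of times that the given run $\overleftarrow B/s\Downarrow\phi$ enters the body $c$, counting a last entry that fails. We use an inner induction on the lexicographically ordered pair

$$\big(n,\ |E(s,u)|\big),$$

over all pairs $(s,u)$ at which $C$ is safe and all left runs from $s$.

If both tests are false, then $\phi=s$, and $v=u$ works by (E1). Otherwise, since safety excludes the misaligned case, the loop selects one row $K,d,d'$ of the table. Then $C$ has the outcomes of $K;C$ from $(s,u)$, so $K$ is safe there.

The left run begins with a run of $d$. If $d$ is $c$, then $e$ holds at $s$ and we take the first iteration. If $d$ is $\mathsf{skip}$, we take the trivial run. Because $K$ covers $d\mid d'$, this run ends in a store $s_1$, and there is $u_1$ with

$$K/(s,u)\Downarrow(s_1,u_1)\qquad\text{and}\qquad d'/\bar u\Downarrow\bar u_1.\tag{1}$$

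Thus $C$ is safe at $(s_1,u_1)$, and the rest of the left run is $\overleftarrow B/s_1\Downarrow\phi$.

The measure has decreased. In the left-only and joint rows, $n$ has dropped by one. In the right-only row, $n$ is unchanged and $|E|$ has dropped by (B). So the inner induction shows that $\phi$ is a store, and gives $v$ with

$$C/(s_1,u_1)\Downarrow(\phi,v)\qquad\text{and}\qquad\overrightarrow B/\bar u_1\Downarrow\bar v.\tag{2}$$

The first halves of (1) and (2) give $C/(s,u)\Downarrow(\phi,v)$. It remains to combine the second halves. In the left-only row, $\bar u_1=\bar u$. In the other two rows, $d'$ is $c'$, and $e'$ holds at $u$, hence at $\bar u$ by (E1). Either way, $\overrightarrow B/\bar u\Downarrow\bar v$. ∎

## 6 Related work

The closest work is [1], to which bicoms, the transformation and the theorem are due. We keep its idea of inducting on size so that the hypothesis applies to a projected loop body. Lemmas 4.1 and 5.1 also have counterparts there. Its soundness proof for the loop rule counts iterations and uses the variant to bound right-only progress. Our inner induction does that job directly on the checked product, so the rule and its premises never have to be stated. Its appendix also has lemmas that lift a *given pair* of runs to a run or a failure of a filter-free bicom. Lemma 5.5 has a similar shape, but is given only the left run and constructs the right one.

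The requirement that a product retain every left run goes back at least to the asymmetric products of Barthe, Crespo and Kunz [4]. Antonopoulos et al. [3, Theorem 7.1] obtain $\forall\exists$ properties from a correct witness that over-approximates the left program and under-approximates the right one. Definition 5.3 can be seen as a pointwise form of those two conditions, made conditional on safety and taken modulo erasure. Nagasamudram, Banerjee and Naumann [2] give a semantic adequacy condition for filtered automata, with a measure on right-only steps. In these works adequacy is a condition that a product must be shown to meet. Lemma 5.5 derives it from the absence of failure in the checked code.

Two standard devices appear in our proof. Bounding one-sided steps by a well-founded rank is familiar from stuttering bisimulation, as in Namjoshi [5]. Removing snapshots is a case of auxiliary-variable elimination [6], and erasure is a simple refinement mapping in the sense of Abadi and Lamport [7].

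More recently, Dardinier, Martinček and Müller [8] treat arbitrary quantifier alternation with state-dependent loop alignment. Their subject is a program logic rather than a transformation of product programs.

## 7 Conclusion

The filter-adequacy transformation is sound because a checked product that cannot fail can follow any finite run of its left program. Proving this for one pair of stores at a time removes the need for a program logic, weakest preconditions and framing of instrumented code. It also gives the theorem for arbitrary preconditions and for every permitted choice of snapshot variables. Unlike the proof in [1], the proof given here has not been machine checked.
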